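\documentclass[envcountsect,envcountsame]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\ua}{\underline a}
\newcommand{\ub}{\underline b}
\newcommand{\um}{\underline m}
\newcommand{\up}{\underline p}
\newcommand{\uy}{\underline y}
\newcommand{\uz}{\underline z}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\bN}{\mathbb N}
\newcommand{\acl}{\mathrm{acl}}
\newcommand{\dcl}{\mathrm{dcl}}

\title{An $\omega$-Stable Theory with No Tame Skolemization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Kruckman and Ramsey proved that an NSOP$_1$ theory can be expanded to an
NSOP$_1$ theory with definable Skolem functions, provided that it eliminates
the quantifier $\exists^\infty$. Their theorem leaves open whether this
proviso can be removed.

We show that it cannot, even for $\omega$-stable theories. We build a complete,
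decidable, pseudofinite, $\omega$-stable theory all of whose Skolemizations
have the strict order property, have TP$_2$, and are undecidable. A single
Skolem function, choosing between two elements, already has this effect.

We also obtain a countable $\omega$-stable structure with a decidable theory,
all of whose Skolem expansions define the standard model of arithmetic.
\end{abstract}

\section{Introduction}

Every first-order theory has a conservative expansion with Skolem functions.
The expansion has new definable sets, however, and these depend on how the
witnesses are chosen. It is natural to ask whether a tame theory always allows
a tame choice.

The standard way to choose witnesses is to choose them \emph{generically}.
Winkler~\cite{Win} proved that the Skolem expansion of a model complete theory
has a model companion if the theory eliminates the quantifier $\exists^\infty$
(`there are infinitely many'). N\"ubling~\cite{Nub} used this construction to
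Skolemize algebraic formulae while preserving simplicity, and observed that
generic Skolem functions for other formulae generally destroy simplicity.
Kruckman and Ramsey~\cite{KR} showed that the construction does preserve the
weaker property NSOP$_1$ of~\cite{DS}. By iteration they obtained the following
theorem~\cite[Corollary~4.9]{KR}: \emph{every NSOP$_1$ theory eliminating
$\exists^\infty$ has an NSOP$_1$ expansion with definable Skolem functions}.

The hypothesis on $\exists^\infty$ is what makes the generic construction
available. The conclusion, on the other hand, does not mention genericity. This
leaves the question whether \emph{every} NSOP$_1$ theory, or at least every
stable theory, has an NSOP$_1$ Skolemization.

The closest negative results we know of are due to Shelah and Simon~\cite{SS}.
They show that a tournament on an infinite $\mathbb F_2$-vector space always
produces the independence property. Hence this space, with a sort for unordered
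pairs, has no NIP Skolemization; being $\omega$-categorical, it still has an
NSOP$_1$ one. They also build an $\omega$-stable theory in which every
expansion by a \emph{linear order} interprets bounded arithmetic. There the
strict order property is part of the hypothesis, and the interpretation uses
intervals of the given order. Skolem functions need not supply any order.

In this paper we answer the question negatively (Theorem~\ref{thm:main} in
Section~\ref{sec:skolem}). We construct a complete, decidable, pseudofinite,
$\omega$-stable theory $T$ such that every complete Skolemization of $T$:
(i)~has the strict order property, TP$_2$, and the $k$-independence property
for all $k$; (ii)~defines a model of every pseudofinite theory; (iii)~is
undecidable. The same holds for every expansion in which algebraic and
definable closure coincide, so the hypothesis on $\exists^\infty$ is needed
even for Skolemizing algebraic formulae.

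The overall shape of $T$ is taken from~\cite{SS}: it is the theory of a
disjoint union of finite, regular, edge-coloured graphs of growing girth. The
new ingredient (Section~\ref{sec:graphs}) is a family of such graphs in which
an \emph{arbitrary orientation of the edges} makes all relations on a large
finite set uniformly definable. The girth hides this from first-order logic as
long as no orientation is given (Section~\ref{sec:theory}). In
Subsection~\ref{subsec:extension} we use the same graphs to hide any relation
on $\bN$ in an $\omega$-stable structure. In Subsection~\ref{subsec:edges} we
show that deleting a single imaginary sort from $T$ gives a theory with an
$\omega$-stable Skolemization.

\section{Preliminaries}\label{sec:prelim}

We refer to~\cite{Hod} for basic model theory. Our signatures have finitely
many sorts, which can be replaced by unary predicates if one prefers a single
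sort. Tuples are underlined. We write $\acl$ and $\dcl$ for algebraic and
definable closure. A theory is \emph{pseudofinite} if each of its finite
subsets has a finite model.

\subsection{Skolemizations and Dividing Lines}

An \emph{expansion} of a theory $T$ is a consistent theory $T'\supseteq T$ in a
larger signature with the same sorts. It has \emph{definable Skolem functions}
if for every formula $\phi(x,\uy)$ of its own signature there is a function
$f$, definable without parameters, such that
\[
T'\models\forall\uy\,\bigl(\exists x\,\phi(x,\uy)\to\phi(f(\uy),\uy)\bigr).
\]
We then call $T'$ a \emph{Skolemization} of $T$. By compactness, a countable
theory has definable Skolem functions if, in each of its countable models, the
definable closure of each finite set is an elementary substructure.

A countable complete theory is \emph{$\omega$-stable} if there are only
countably many $1$-types over each countable model. A complete theory has:
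\begin{itemize}
\item the \emph{strict order property} (SOP) if the instances of some formula
define arbitrarily long finite chains under strict inclusion;
\item \emph{TP$_2$} if there is a formula $\phi$ such that, for every $m$, there
are instances $\phi_{ij}$ $(i,j\le m)$ with $\phi_{ij}\wedge\phi_{ij'}$
inconsistent for $j\ne j'$, and $\bigwedge_i\phi_{i\eta(i)}$ consistent for
every function $\eta$;
\item the \emph{$k$-independence property} (IP$_k$) if there are a formula and
products $B_1\times\dots\times B_k$, with all factors arbitrarily large finite
sets, such that every subset of the product is cut out by an instance of the
formula.
\end{itemize}
The only fact we need about NSOP$_1$ is its position in the standard chain of
implications (see~\cite{DS,KR})
\[
\omega\text{-stable}\ \Rightarrow\ \text{stable}\ \Rightarrow\ \text{simple}\
\Rightarrow\ \text{NSOP}_1\ \Rightarrow\ \text{not SOP}.
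\]
We also use Trakhtenbrot's inseparability theorem~\cite{Tra,BGG}: \emph{no
decidable set of relational sentences contains all the finitely satisfiable
ones and none of the unsatisfiable ones.}

\subsection{Coloured Graphs and Hypergraphs}

Let $C$ be a set of \emph{colours}. A \emph{$C$-graph} is a nonempty set $X$ of
\emph{vertices} with a fixed-point-free involution $x\mapsto x\cdot c$ for each
$c\in C$. Its \emph{edges} are the unordered pairs $\{x,x\cdot c\}$. An
\emph{orientation} is a function $s$ assigning to every edge $e$ an endpoint
$s(e)\in e$.

Words over $C$ act on $X$ from the right. The orbits of this action are the
\emph{components} of the graph. A word is \emph{reduced} if no two consecutive
letters are equal. The graph has \emph{girth greater than $n$} if
$x\cdot u\neq x$ for every vertex $x$ and every reduced word $u$ with
$1\le|u|\le n$. It is \emph{free} if this holds for all $n$. In a free graph,
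every vertex in the component of $x$ equals $x\cdot u$ for a unique reduced
word $u$.

An \emph{$r$-uniform hypergraph} is a set of vertices with a family of
$r$-element subsets, called hyperedges. Its \emph{incidence graph} is the
bipartite graph joining each hyperedge to its vertices. We need the following
theorem of Erd\H{o}s and Hajnal~\cite{EH}; see also~\cite{Lov}.

\begin{theorem}\label{thm:EH}
For all $r,n\ge2$ there is a finite $r$-uniform hypergraph whose incidence graph
has no cycle of length at most $n$, and such that every function from its
vertices to $\{0,1\}$ is constant on some hyperedge.
\end{theorem}

\section{Relations via Orientations}\label{sec:graphs}

In this section we build the finite pieces of our theory. We start with a lemma
that allows us to specify only some of the edges. An edge-colouring is
\emph{proper} if no vertex lies on two edges of the same colour. The group in
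the proof is a standard one, due to Biggs~\cite{Big}.

\begin{lemma}\label{lem:complete}
Let $n\ge2$ and let $G$ be a nonempty finite simple graph, properly
edge-coloured by a finite set $C$, with no cycle of length at most $n$. Then
$G$ embeds, preserving colours, in a finite $C$-graph of girth greater
than $n$.
\end{lemma}

\begin{proof}
Let $D$ be the set of pairs $(v,c)$ such that the vertex $v$ of $G$ lies on no
edge of colour $c$. Each $\delta\in D$ acts on the reduced words over $D$ of
length at most $n$ as follows. If the word ends in $\delta$, this letter is
deleted. Otherwise $\delta$ is appended if the word has length less than $n$,
and the word is fixed if it has length $n$. This defines an involution
$\gamma_\delta$. Let $\Gamma$ be the finite group generated by these
involutions. If $\delta_1\cdots\delta_l$ is reduced and $1\le l\le n$, then
$\gamma_{\delta_1}\cdots\gamma_{\delta_l}\ne1$, because it moves the empty word.

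On $V(G)\times\Gamma$ put
\[
(v,\gamma)\cdot c=
\begin{cases}
(v',\gamma) & \text{if $\{v,v'\}$ is an edge of $G$ of colour $c$},\\
(v,\gamma\,\gamma_{(v,c)}) & \text{if $(v,c)\in D$}.
\end{cases}
\]
This is a $C$-graph containing $G$ as $V(G)\times\{1\}$. Call a step of the
second kind a \emph{jump}.

Suppose that a nonempty reduced word of length at most $n$ labels a closed
walk. There is no such walk in $G$, since it would never backtrack and so would
contain a cycle. Hence the walk has a jump. The product of the generators of
its jumps is $1$, so two successive jumps use the same pair $(v,c)$. The part
of the walk between them is a closed walk in a copy of $G$ with a reduced
label, so it is empty. Then $c$ occurs twice in a row, a contradiction. \qed
\end{proof}

Given a $C$-graph with an orientation $s$, a set $A\subseteq C$, a vertex $x$
and colours $d,c$, we define a $k$-ary relation on $A$:
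\begin{equation}\label{eq:rel}
\begin{split}
Z^s_k(x,d,c)=\{(a_1,\dots,a_k)\in A^k\mid\ &s(\{y,y\cdot c\})=y,\\
&\text{where } y=x\cdot a_1d\,a_2d\cdots a_kd\,\}.
\end{split}
\end{equation}
Thus a tuple is read as a route starting at $x$, and it belongs to the relation
when the edge of colour $c$ at the end of the route is oriented in the right
way.

\begin{proposition}\label{prop:graphs}
For every $n\ge2$ one can compute finite sets $A_n\subseteq C_n$ and a finite
$C_n$-graph $F_n$ such that:
\begin{enumerate}
\item[(i)] $|A_n|=n$, $|C_n\setminus A_n|\ge n$, and $F_n$ has girth greater
than $n$;
\item[(ii)] for every orientation $s$ of $F_n$, every $k$ with $1\le k\le n$ and
every $Z\subseteq A_n^k$, there are $x,d,c$ with $Z^s_k(x,d,c)=Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
Both conditions are decidable for a given finite graph, so it is enough to
prove existence. Fix an $n$-element set $A=A_n$ and put
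\[
I=\{(k,Z,\ua)\mid 1\le k\le n,\ Z\subseteq A^k,\ \ua\in A^k\}.
\]
Let $H$ be the hypergraph given by Theorem~\ref{thm:EH} for $r=|I|$ and $n$. For
each hyperedge $h$, fix a bijection $v_h:I\to h$.

\emph{The graph $G$.} For every vertex $v$ of $H$, take two vertices $(v,0)$ and
$(v,1)$, and join them by an edge of colour $c_0$, where $c_0\notin A$. Next,
for every triple $t=(h,k,Z)$, where $h$ is a hyperedge, $1\le k\le n$ and
$Z\subseteq A^k$, take:
\begin{itemize}
\item a new colour $d_t$;
\item a new vertex $x_{t,\ua}$ for every word $\ua$ over $A$ with
$0\le|\ua|<k$;
\item a new vertex $y_{t,\ua}$ for every word $\ua$ over $A$ with
$1\le|\ua|\le k$.
\end{itemize}
We call these the \emph{inner vertices} of $t$. For $|\ua|=k$, we let
$x_{t,\ua}$ denote the already existing vertex
\begin{equation}\label{eq:leaf}
x_{t,\ua}=\bigl(v_h(k,Z,\ua),\,\chi_Z(\ua)\bigr),
\end{equation}
where $\chi_Z$ is the characteristic function of $Z$. For $|\ua|<k$ and
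$a\in A$, join $x_{t,\ua}$ to $y_{t,\ua a}$ with colour $a$. For
$1\le|\ua|\le k$, join $y_{t,\ua}$ to $x_{t,\ua}$ with colour $d_t$.

The colouring is proper. This is clear at inner vertices. A vertex
$(v,\varepsilon)$ lies on one edge of colour $c_0$ and, as $v_h$ is injective,
on at most one edge of each colour $d_t$.

\emph{$G$ has no short cycles.} Call the edges $\{y_{t,\ua},x_{t,\ua}\}$ with
$|\ua|=k$ \emph{outer}. The other edges form a forest, so every cycle of $G$
contains an outer edge. Map $(v,\varepsilon)$ to $v$, and map the inner vertices
of $(h,k,Z)$ to $h$. This collapses each non-outer edge to a point. It sends
the outer edges to pairwise distinct edges of the incidence graph of $H$, again
because the maps $v_h$ are injective. A cycle of $G$ of length at most $n$ would
therefore become a nonempty closed walk of length at most $n$, without repeated
edges, in the incidence graph. Such a walk contains a cycle, contrary to the
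choice of $H$.

Let $C_n$ consist of $A$, $c_0$ and all the $d_t$, and let $F_n$ be obtained
from $G$ by Lemma~\ref{lem:complete}. Then (i) holds.

\emph{Every relation occurs.} Let $s$ be an orientation of $F_n$. For each
vertex $v$ of $H$, define $\varepsilon(v)\in\{0,1\}$ by
\[
s(\{(v,0),(v,1)\})=(v,\varepsilon(v)).
\]
By the choice of $H$, the function $\varepsilon$ is constant on some hyperedge
$h$. Given $Z\subseteq A^k$, put $t=(h,k,Z)$ if the constant value is $1$, and
$t=(h,k,A^k\setminus Z)$ if it is $0$. Let $x$ be the vertex $x_{t,\emptyset}$
indexed by the empty word. For every $\ua\in A^k$ we have
$x\cdot a_1d_t\cdots a_kd_t=x_{t,\ua}$. By~\eqref{eq:leaf}, in both cases $s$
selects $x_{t,\ua}$ from its edge of colour $c_0$ iff $\ua\in Z$. Hence
$Z^s_k(x,d_t,c_0)=Z$. \qed
\end{proof}

\section{The Limit Theory}\label{sec:theory}

We now put the graphs $F_n$ side by side. The signature has sorts $W$ (sites),
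$X$ (vertices), $C$ (colours) and $E$ (edges). It has two functions $X\to W$ and
$C\to W$, a predicate $A$ on $C$, a ternary relation written $y=x\cdot c$, and a
relation $x\in e$ between $X$ and $E$. We write $X_w,C_w,A_w$ for the parts of
$X,C,A$ lying over a site $w$, and call the structure they form the
\emph{fibre} of $w$.

\begin{definition}\label{def:T}
The theory $T$ has the following axioms, where $n\ge2$.
\begin{description}
\item[{\rm(A1)}] The relation $y=x\cdot c$ holds only within fibres, and makes
each $X_w$ a $C_w$-graph. Each $A_w$ has at least two elements. The relation
$\in$ identifies $E$ with the set of edges of these graphs.
\item[{\rm(A2)$_n$}] Exactly one site $w$ has $|A_w|=n$, and its fibre is
isomorphic to $(F_n,C_n,A_n)$.
\item[{\rm(A3)$_n$}] If $|A_w|\ge n$, then $|C_w\setminus A_w|\ge n$ and $X_w$
has girth greater than $n$.
\end{description}
\end{definition}

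The disjoint union $\cM$ of the graphs $F_n$, with one site for each $n\ge2$,
is a model of $T$. In any model, we call a site $w$ \emph{standard} if $A_w$ is
finite. The standard sites, with their fibres and edges, form a copy of $\cM$.
At a nonstandard site, $A_w$ and $C_w\setminus A_w$ are infinite and $X_w$ is
free. Such a fibre is determined up to isomorphism by three cardinals: $|A_w|$,
$|C_w\setminus A_w|$, and the number of components.

Apart from the predicate $A$ and the sort $E$, the nonstandard fibres are those
of~\cite[Section~2.3]{SS}, where $\omega$-stability is observed. We give a full
proof, in a form that we can reuse later.

Let $\cK\subseteq\cK'$ be countable models of $T$. Elements of $\cK$ are called
\emph{old}, and the others \emph{new}. The extension is \emph{strong} if every
standard site of $\cK$ has the same fibre in $\cK'$, and vertices in different
components of $\cK$ remain in different components of $\cK'$. Elementary
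extensions are strong, since `$x$ and $y$ are at distance at most $m$' is a
formula for each $m$. In a strong extension all new sites are nonstandard. A
strong extension is \emph{rich} if moreover:
\begin{enumerate}
\item[(a)] there are infinitely many new sites;
\item[(b)] for every nonstandard site $w$ of $\cK'$, both $A_w$ and
$C_w\setminus A_w$ contain infinitely many new colours, and $X_w$ has
infinitely many components without old vertices.
\end{enumerate}

\begin{lemma}\label{lem:rich}
Let $\cK$ be a countable model of $T$. Then:
\begin{enumerate}
\item[(i)] $\cK$ has a rich elementary extension;
\item[(ii)] any two rich extensions of $\cK$ are isomorphic over $\cK$;
\item[(iii)] every strong extension of $\cK$ is elementary.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We build an elementary chain $\cK=\cK_0\preceq\cK_1\preceq\cdots$ of
countable models. We require $\cK_{i+1}$ to contain a site outside $\cK_i$. For
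each nonstandard site $w$ of $\cK_i$, we also require colours outside $\cK_i$ in
both $A_w$ and $C_w\setminus A_w$, and a vertex of $X_w$ at infinite distance
from all vertices of $\cK_i$. The union of such a chain is rich.

By compactness, it suffices to check that the requirements are finitely
satisfiable in $\cK_i$. For sites and colours this holds because the relevant
sets are infinite. For vertices, take $x\in X_w$ and distinct $c,c'\in C_w$. The
vertices $x\cdot(cc')^{j(m+1)}$, for $j\in\bN$, are at pairwise distance greater
than $2m$. So finitely many balls of radius $m$ cannot cover $X_w$.

(ii) Let $\cK'$ and $\cK''$ be rich extensions. Let $f$ be the identity on old
sites and on standard fibres, and let it match the new sites by any bijection.

Let $w$ be a nonstandard site of $\cK'$. By (b), we can define $f$ on $C_w$ as a
bijection onto $C_{f(w)}$ that fixes the old colours and preserves $A$. Choose
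one old vertex in each component of $\cK$ over $w$; there are none if $w$ is
new. Since both extensions are strong, in each of them the chosen vertices
represent exactly once every component over this site that meets $\cK$. On each
side, countably infinitely many components remain. Choose representatives for
them too. Let $f$ fix the old representatives and match the new ones
bijectively. For a representative $x$ and a reduced word $c_1\cdots c_l$, put
\[
f(x\cdot c_1\cdots c_l)=f(x)\cdot f(c_1)\cdots f(c_l).
\]
By freeness this is a well-defined isomorphism of fibres. It fixes every old
vertex, because such a vertex is reached from an old representative by old
colours. Finally, $f$ extends uniquely to the edges.

(iii) Let $\cK_1$ be a strong extension of $\cK$. By (i), take a rich elementary
extension $\cK_2$ of $\cK_1$. Directly from the definition, $\cK_2$ is also rich
over $\cK$. By (i) and (ii) we get $\cK\preceq\cK_2$. Together with
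$\cK_1\preceq\cK_2$, this gives $\cK\preceq\cK_1$. \qed
\end{proof}

\begin{theorem}\label{thm:tame}
$T$ is complete, decidable, pseudofinite and $\omega$-stable.
\end{theorem}

\begin{proof}
A rich extension of any countable model has $\aleph_0$ nonstandard sites, and at
each of them all three cardinal invariants equal $\aleph_0$. This determines it
up to isomorphism. By Lemma~\ref{lem:rich}(i), all countable models are
elementarily equivalent, so $T$ is complete. Its axioms are computable by
Proposition~\ref{prop:graphs}, so it is decidable.

The finite union $\cM_m$ of $F_2,\dots,F_m$ satisfies all axioms except
(A2)$_n$ for $n>m$. So $T$ is pseudofinite.

Let $\cK$ be a countable model, and fix a rich elementary extension $\cK^*$.
Every $1$-type over $\cK$ is realized in a countable $\cK_1\succeq\cK$, and
hence in a rich elementary extension $\cK_2$ of $\cK_1$. As $\cK_2$ is rich over
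$\cK$, it is isomorphic to $\cK^*$ over $\cK$. Thus the countable model $\cK^*$
realizes all $1$-types over $\cK$. \qed
\end{proof}

\section{Skolemizations}\label{sec:skolem}

Every model of $T$ contains all the graphs $F_n$, and a Skolem function for the
formula $x\in e$ orients all of them at once. This leads to our main result.

\begin{theorem}\label{thm:main}
Let $T'$ be a complete expansion of $T$. Suppose that $T'$ has definable Skolem
functions, or that $\acl=\dcl$ in all models of $T'$, or just that some model of
$T'$ has an orientation definable with parameters. Then:
\begin{enumerate}
\item[(i)] $T'$ has SOP, TP$_2$, and IP$_k$ for every $k\ge1$;
\item[(ii)] every pseudofinite theory in a relational signature has a model
that is definable with parameters in some model of $T'$;
\item[(iii)] $T'$ is undecidable.
\end{enumerate}
\end{theorem}

\begin{proof}
We first reduce to the last hypothesis. A Skolem function for $x\in e$ is an
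orientation. Suppose instead that $\acl=\dcl$. For every edge $e$ in every
model, the endpoints of $e$ are algebraic over $e$, so some formula
$\theta(y,e)$ with no further parameters defines one of them. By compactness,
finitely many formulae $\theta_1,\dots,\theta_l$ suffice for all edges. We
obtain a definable orientation by using, for each $e$, the first $\theta_i$ such
that $\theta_i(y,e)$ has a unique solution and this solution is an endpoint
of $e$.

So fix $\cK\models T'$ and a formula $\theta(y,e,\up)$ which, for some value of
$\up$ in $\cK$, defines the graph of an orientation. Put $\uz=(x,d,c,\up)$, and
let $\rho_k(a_1,\dots,a_k;\uz)$ be the formula saying that:
\begin{itemize}
\item $a_1,\dots,a_k\in A$, and $a_1,\dots,a_k,d,c$ lie over the site of $x$;
\item $\theta(y,\{y,y\cdot c\},\up)$ holds for $y=x\cdot a_1d\cdots a_kd$.
\end{itemize}
This expresses~\eqref{eq:rel}. Identify the standard fibres of $\cK$ with the
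graphs $F_n$. Proposition~\ref{prop:graphs} gives:
\begin{equation}\label{eq:all}
\text{for $n\ge\max(k,2)$, every subset of $A_n^k$ is defined in $\cK$ by an
instance of $\rho_k$.}
\end{equation}

(i) By~\eqref{eq:all}, the formula $\rho_k$ witnesses IP$_k$. The instances of
$\rho_1$ define a chain of $n+1$ subsets of $A_n$ for each $n$, which gives SOP.
For TP$_2$, let $m\ge2$ and $n=m^m$, and identify $A_n$ with the set of
functions $\eta$ from $\{1,\dots,m\}$ to itself. Take as $\phi_{ij}$ an instance
of $\rho_1$ defining $\{\eta\mid\eta(i)=j\}$.

(ii) Take disjoint copies $\uz_0$ and $\uz_P$ of $\uz$, one $\uz_P$ for each
relation symbol $P$. Given a relational sentence $\psi$, form $\psi^\sharp$ as
follows: relativize all quantifiers to $\rho_1(\,\cdot\,;\uz_0)$, replace each
$k$-ary symbol $P$ by $\rho_k(\,\cdot\,;\uz_P)$, and add the conjunct
$\exists a\,\rho_1(a;\uz_0)$. Any assignment satisfying $\psi^\sharp$ defines a
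model of $\psi$. Conversely, a finite model of $\psi$ can be placed on a subset
of $A_n$ for large $n$, and then~\eqref{eq:all} shows that $\psi^\sharp$ is
satisfiable in $\cK$.

If $U$ is pseudofinite, it follows that $\{\psi^\sharp\mid\psi\in U\}$ is
finitely satisfiable in $\cK$. A realization in an elementary extension of $\cK$
defines a model of $U$.

(iii) Consider the set of sentences $\psi$ such that $T'$ proves the existential
closure of $\psi^\sharp$. As just shown, it contains every finitely satisfiable
sentence and no unsatisfiable one. By Trakhtenbrot's theorem it is undecidable.
Since $\psi\mapsto\psi^\sharp$ is computable, $T'$ is undecidable. \qed
\end{proof}

\begin{corollary}\label{cor:main}
There is a complete, decidable, $\omega$-stable theory with no NSOP$_1$
Skolemization, no NTP$_2$ Skolemization and no decidable Skolemization. Its
conservative extension by the single Skolem axiom $\forall e\,(s(e)\in e)$ has
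no consistent decidable extension.
\end{corollary}

\begin{proof}
For complete expansions, combine Theorems~\ref{thm:tame} and~\ref{thm:main}. An
incomplete Skolemization has SOP and TP$_2$ in each of its completions. If an
incomplete expansion has definable Skolem functions or contains the stated
axiom, then one formula $\theta$ defines an orientation in all its models. The
proof of Theorem~\ref{thm:main}(iii) then applies unchanged. \qed
\end{proof}

\begin{remark}\label{rem:optimal}
For this theory, Theorem~\ref{thm:main}(ii) is optimal. Linearly order each sort
of each finite structure $\cM_m$, and take a nonprincipal ultraproduct. Its
theory expands $T$, and it has definable Skolem functions because one can choose
the least witness. By \L o\'s's theorem, every structure definable in one of its
models has a pseudofinite theory.
\end{remark}

\subsection{An Extension}\label{subsec:extension}

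The limitation in Remark~\ref{rem:optimal} disappears if we Skolemize a fixed
structure rather than its theory. An orientation reveals the parity of $|A_n|$,
and this parity can store one bit. The use of a choice function to define an
otherwise undefinable parity is known from finite model theory;
see Otto~\cite{Ott}.

\begin{theorem}\label{thm:structure}
For every $R\subseteq\bN^k$ with $k\ge1$, there is a countable $\omega$-stable
structure $\cM_R$, having $\bN$ as one of its sorts, such that $R$ is definable
in every expansion of $\cM_R$ with definable Skolem functions. If $R$ is
computable, the theory of $\cM_R$ is decidable.
\end{theorem}

\begin{proof}
Fix a computable bijection $g:\bN^k\to\bN$. Put $\nu(\um)=2g(\um)+2$ if
$\um\in R$, and $\nu(\um)=2g(\um)+3$ otherwise. The function $\nu$ is injective.
The structure $\cM_R$ has $\bN^k$ as its set of sites, and the fibre of $\um$ is
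$F_{\nu(\um)}$. It has a further sort $N$, interpreted as $\bN$, and the
projections $\pi_1,\dots,\pi_k:W\to N$.

An expansion with definable Skolem functions has a definable orientation. By
Proposition~\ref{prop:graphs}, $\nu(\um)$ is even iff some instance of $\rho_2$
defines the graph of a fixed-point-free involution of $A_{\um}$. This is a
first-order definition of $R$.

It remains to analyse the theory of $\cM_R$. Let $T_R$ consist of (A1), all the
axioms (A3)$_n$, and the following:
\begin{itemize}
\item (A2)$_n$ for $n$ in the range of $\nu$, and `no site has $|A_w|=n$' for
the other $n$;
\item $(\pi_1,\dots,\pi_k)$ is a bijection from $W$ onto $N^k$;
\item $\pi_i(w_{\um})=\pi_j(w_{\um'})$ if $m_i=m'_j$, and its negation
otherwise, where $w_{\um}$ denotes the site with $|A_w|=\nu(\um)$.
\end{itemize}
Clearly $\cM_R\models T_R$. In any model of $T_R$, the coordinates of the
standard sites form a copy of $\bN$ inside $N$, and a site is standard iff all
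its coordinates lie in this copy.

Strengthen condition (a) for rich extensions to `$N$ has infinitely many new
elements'. Then Lemma~\ref{lem:rich} holds for $T_R$. In (i), each step of the
chain adds a site, hence an element of $N$. In (ii), start from a bijection
between the sorts $N$ that fixes the old elements, and use the bijection of
sites that it induces. The rest of the proof is unchanged.

A rich extension of any countable model has $\aleph_0$ elements of $N$ outside
the copy of $\bN$, and all invariants of its nonstandard fibres equal
$\aleph_0$. So it is again unique up to isomorphism. As in
Theorem~\ref{thm:tame}, $T_R$ is complete and $\omega$-stable. If $R$ is
computable, then so are the axioms of $T_R$, and $T_R$ is decidable. \qed
\end{proof}

\begin{example}
Let $R=\{(a,b,a+b,ab)\mid a,b\in\bN\}$. Then $\cM_R$ is $\omega$-stable and has
a decidable theory, but each of its expansions with definable Skolem functions
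defines $(\bN,+,\times)$. In particular, the theory of such an expansion is not
arithmetical.
\end{example}

\subsection{Remarks on the Edge Sort}\label{subsec:edges}

The sort $E$ is imaginary: its elements are unordered pairs of adjacent
vertices. Hence the structure $\cM^-$ obtained by deleting it is
bi-interpretable with $\cM$. Any linear order on the vertices of $\cM^-$ still
orients the edges. Skolem functions on $\cM^-$, however, take ordered tuples as
arguments, and they can be chosen harmlessly. This shows that the problem for
Skolem functions differs from the problem for linear orders studied
in~\cite{SS}.

\begin{proposition}\label{prop:noedges}
The theory of $\cM^-$ has an $\omega$-stable Skolemization.
\end{proposition}

\begin{proof}
Expand $\cM^-$ by constants for all its elements, by functions choosing
$o(w)\in X_w$, $\alpha(w)\in A_w$ and $\beta(w)\in C_w\setminus A_w$, and by a
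permutation $\sigma$ of $C$ that is a single cycle on each $A_w$ and on each
$C_w\setminus A_w$. The expansion satisfies the theory $T^+$ consisting of:
\begin{itemize}
\item the axioms of $T$, without the clause about $E$;
\item the diagram of the expansion, and the statements that the fibres of named
sites contain only their named elements;
\item $o(w)\in X_w$, $\alpha(w)\in A_w$ and $\beta(w)\in C_w\setminus A_w$, for
all $w$;
\item $\sigma$ is a permutation preserving sites and $A$, with no cycle of
length less than $n$ in $C_w$ when $|A_w|\ge n$.
\end{itemize}
At a nonstandard site, every $\sigma$-orbit is a copy of $\mathbb Z$.

In condition (b) for rich extensions, replace `new colours' by `new
$\sigma$-orbits'. Then Lemma~\ref{lem:rich} holds for $T^+$. In (i), a colour
outside $\cK_i$ automatically has its whole $\sigma$-orbit outside $\cK_i$. In
(ii), choose the bijections of colours so that they commute with $\sigma$. At a
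new site $w$, also match $\alpha(w),\beta(w)$ with $\alpha(f(w)),\beta(f(w))$,
and take $o(w)$ and $o(f(w))$ as matched representatives. Treating all
nonstandard sites in this last way shows that rich extensions of any two
countable models are isomorphic. As in Theorem~\ref{thm:tame}, $T^+$ is complete
and $\omega$-stable.

Now let $\cK'$ be a countable model of $T^+$, and let $\cK=\dcl(\ub)$ for a
finite tuple $\ub$. Then $\cK$ contains all standard sites with their fibres. It
is closed under the functions of the signature, under $\sigma^{-1}$, and under
the action of its colours. With each nonstandard site $w$, it contains $o(w)$
and the infinite $\sigma$-orbits of $\alpha(w)$ and $\beta(w)$. So
$\cK\models T^+$.

Suppose that $x,y\in\cK$ lie in the same component of a nonstandard fibre of
$\cK'$. The reduced word leading from $x$ to $y$ is unique, so its letters lie
in $\dcl(x,y)\subseteq\cK$. Hence $x$ and $y$ lie in the same component of
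$\cK$, and the extension $\cK\subseteq\cK'$ is strong. By
Lemma~\ref{lem:rich}(iii), $\cK\preceq\cK'$. Therefore $T^+$ has definable
Skolem functions. \qed
\end{proof}

\section{Conclusions and Future Work}

We have shown that elimination of $\exists^\infty$ cannot be dropped from the
Skolemization theorem of~\cite{KR}. This remains so if the hypothesis NSOP$_1$
is strengthened to $\omega$-stability and the conclusion is weakened to the
absence of the strict order property. Moreover, by
Proposition~\ref{prop:noedges}, the existence of a tame Skolemization is not
invariant under bi-interpretability.

Two questions remain. Our models contain trees of infinite degree, and we do not
know whether there is a counterexample of finite Morley rank. Also,
Theorem~\ref{thm:structure} concerns the expansions of one structure. We do not
know whether there is a stable theory all of whose Skolemizations interpret
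Robinson's arithmetic $Q$.

\end{document}
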